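\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{citedtheorem}{Theorem}
\renewcommand{\thecitedtheorem}{\Alph{citedtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
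\numberwithin{equation}{section}

\title{\textbf{A short proof of the diameter gap for irreducible compact symmetric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Deng and Zhang showed that the normalized diameter of an isometric
quotient of a simply connected irreducible compact symmetric space is
either zero or bounded below in terms of the rank alone. We give a short
proof. A group acting on a Grassmannian also acts on the unit sphere of
the underlying vector space. If that action is not transitive,
concentration of measure carries the known gap for spheres over to the
Grassmannian. If it is transitive, an invariant complex or quaternionic
structure separates two planes by the angle $\pi/4$. The argument treats
the three fields, all ranks, and finite and infinite groups together.
For Grassmannians of rank $r$ and large dimension, it gives a bound of
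the optimal order $r^{-1/2}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a group $G$ of isometries of a compact connected Riemannian manifold
$M$ of positive dimension, put
\[
 \diam(M/G)=\sup_{p,q\in M}\ \inf_{g\in G}d(p,gq),\qquad
 \Delta(M,G)=\frac{\diam(M/G)}{\diam M}.
\]
The ratio $\Delta(M,G)$ is unaffected by rescaling $M$ or by passing to
the closure of $G$. It vanishes exactly when that closure is transitive.
The purpose of this paper is to give a short proof of the following
theorem of Chen, Deng and Zhang.

\begin{theorem}[{\cite[Theorem~1.1]{CDZ}}]\label{thm:main}
To each integer $r\ge1$ there corresponds a constant $\eps_r>0$ with the
following property. If $M$ is a simply connected irreducible compact
Riemannian symmetric space of rank $r$ and $G$ is any subgroup of
$\Isom(M)$, then
\[
 \Delta(M,G)=0\qquad\text{or}\qquad\Delta(M,G)\ge\eps_r .
\]
\end{theorem}

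This settles the irreducible case of a question of Gorodski, Lange,
Lytchak and Mendes \cite[Question~2]{GLLM}. Gaps for quotients of spheres
go back to McGowan \cite{McGowan} and Greenwald \cite{Greenwald}, and
Green \cite{Green} obtained an asymptotically sharp one for finite groups.
As in \cite{CDZ}, we take two theorems of \cite{GLLM} as known.

\begin{citedtheorem}[{\cite[Main Theorem]{GLLM}}]\label{thm:sphere}
There is a constant $\eps_S\in(0,\pi]$ such that
$\diam(S^{n-1}/H)\ge\eps_S$ whenever $n\ge3$ and $H\subset O(n)$ is closed
and not transitive on the unit sphere $S^{n-1}$.
\end{citedtheorem}

\begin{citedtheorem}[{\cite[Theorem~1]{GLLM}}]\label{thm:fixed}
For each compact homogeneous Riemannian manifold $M$ with finite
fundamental group, there is $\eps_M>0$ such that $\diam(M/G)>\eps_M$ for
all closed nontransitive $G\subset\Isom(M)$.
\end{citedtheorem}

Theorem~\ref{thm:sphere} is the special case $M=S^{n-1}$ of
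Theorem~\ref{thm:main}, and we do not reprove it. In \cite{CDZ} it is
applied only in rank one, whereas here it serves in every rank.

Theorem~\ref{thm:fixed} disposes of any finite collection of spaces. In a
given rank $r$, what remains are the Grassmannians
\[
 X_{\R,r,N}=\Gr_r^+(\R^N),\qquad X_{\C,r,N}=\Gr_r(\C^N),\qquad
 X_{\HH,r,N}=\Gr_r(\HH^N)
\]
with $N$ large, the real planes being oriented. With their standard
metrics, recalled in Section~\ref{sec:isom}, these spaces have a gap that
does not even depend on the rank.

\begin{theorem}\label{thm:tail}
There is an absolute constant $C$ such that the following holds for
$\F\in\{\R,\C,\HH\}$, $r\ge1$ and $N\ge Cr$. Every closed nontransitive
subgroup $G\subset\Isom(X_{\F,r,N})$ satisfies
\[
 \diam(X_{\F,r,N}/G)\ge\frac{\eps_S}{6},\qquad
 \Delta(X_{\F,r,N},G)\ge\frac{\eps_S}{6\pi\sqrt r}.
\]
\end{theorem}

The order $r^{-1/2}$ is optimal (Example~\ref{ex:sharp}). For groups of
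positive dimension on Grassmannians other than spheres,
\cite[Theorem~1.4]{CDZ} gives the bound $1/(\pi r)$ as soon as
$N>\max\{28,2r\}$. We improve the dependence on $r$, but our constants
involve $\eps_S$, so we do not recover that explicit estimate.

The proof in \cite{CDZ} treats finite groups by Green's theorem and the
other groups by invariant polynomials. To show that these polynomials are
nonconstant, it uses moment maps and the transitive actions on quadrics
over $\R$, moment maps over $\C$, and invariant four-forms and Wolf's
classification of quaternionic symmetric spaces over $\HH$. We replace all
of this by a dichotomy for the action on the unit sphere of $\F^N$.

If this action is not transitive, Theorem~\ref{thm:sphere} gives two
distant orbits. That alone does not separate two $r$-planes, since a
single plane may meet both orbits. The key point is that a random
$r$-plane stays away from one of the two. It is then far from all
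translates of a plane that meets that orbit. If the action is transitive,
the classical list of Montgomery, Samelson and Borel provides a larger
algebra of scalars normalized by the group, and two distant planes can be
written down.

The reduction to Grassmannians follows \cite{CDZ}. The random plane is
found by the net argument from Milman's proof of Dvoretzky's theorem
\cite{Milman}. For finite groups, subspaces almost orthogonal to an orbit
were constructed by Sah, Sawhney and Zhao \cite{SSZ}, extending
\cite{Green}, and \cite[Section~4]{CDZ} likewise separates one vector from
all translates of a plane.

Section~\ref{sec:prelim} collects the classical facts that we need, and
Section~\ref{sec:estimates} proves two estimates. The two cases of the
dichotomy occupy Sections~\ref{sec:nontransitive}
and~\ref{sec:transitive}. The theorems are deduced in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

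\subsection{Symmetric spaces of a given rank}

\begin{proposition}\label{prop:list}
Let $r\ge1$ and $B>2r$. Up to homothety, all but finitely many simply
connected irreducible compact symmetric spaces of rank $r$ are of the form
$X_{\F,r,N}$ with $N\ge B$.
\end{proposition}

\begin{proof}
Cartan's list \cite[Chapter~X]{Helgason} consists of the three families of
Grassmannians, finitely many exceptional spaces, and finitely many series
indexed by one integer, along each of which the rank tends to infinity.
On each space, irreducibility determines the invariant metric up to a
factor.
\end{proof}

\subsection{Isometries of Grassmannians}\label{sec:isom}

From now on $N\ge2r$, and $V=\F^N$ is a right $\F$-vector space with the
real scalar product $\ip xy=\operatorname{Re}(x^*y)$. Its real dimension
is $n\ge N$. We write $S$ for its unit sphere, $d_S$ for the angular
distance on $S$, and $S(P)=S\cap P$ for a subspace $P$. An
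\emph{$r$-plane} is an $\F$-subspace of dimension $r$.

Let $Y=\Gr_r(V)$ be the space of unoriented $r$-planes, and let
$X=X_{\F,r,N}$. The standard metric on $T_PY=\Hom_\F(P,P^\perp)$ is
\[
 |A|^2=\sum_{j=1}^r|Ae_j|^2=\frac{\tr_\R(A^TA)}{\dim_\R\F},
\]
where $e_1,\dots,e_r$ is any $\F$-orthonormal basis of $P$. The underlying
plane of $p\in X$ is denoted by $\bar p$. We give $X$ the metric for which
$p\mapsto\bar p$ is a Riemannian covering $X\to Y$. It has two sheets if
$\F=\R$ and one otherwise.

Let $K$ be $SO(N)$, $SU(N)$ or $Sp(N)$ according to $\F$, with Lie algebra
$\kk$. We identify $\F$ with the subalgebra of $\End_\R(V)$ formed by the
scalar multiplications, and set
\[
 \Gamma=\{h\in O(V): h\F h^{-1}=\F\}.
\]
This compact group contains $K$ and acts by isometries on both $S$ and
$Y$. The next lemma, whose first step is the classical description of
$\Isom(X)$, lets us work inside $\Gamma$.

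\begin{lemma}\label{lem:lift}
Suppose $N>\max\{8,2r\}$, and let $G\subset\Isom(X)$ be closed and
nontransitive. Then some closed subgroup $H\subset\Gamma$ is nontransitive
on $Y$ and satisfies $\diam(X/G)\ge\diam(Y/H)$.
\end{lemma}

\begin{proof}
We claim that every $g\in\Isom(X)$ \emph{covers} some $h\in\Gamma$, in the
sense that $\overline{gp}=h\bar p$ for all $p\in X$. The Lie algebra of
$\Isom(X)$ is $\kk$ \cite[Chapter~V, Theorem~4.1]{Helgason}, so $g$ induces
an automorphism of $\kk$. For $N>8$, every automorphism of
$\mathfrak{so}(N)$, $\mathfrak{su}(N)$ or $\mathfrak{sp}(N)$ is conjugation
by an orthogonal map, a unitary or antiunitary map, or an element of
$Sp(N)$, respectively. Hence there is $h\in\Gamma$ such that the isotropy
algebras satisfy $\kk_{gp}=h\kk_ph^{-1}$ for all $p$. The $\kk_p$-modules
$\bar p$ and $\bar p^\perp$ are irreducible over $\F$ and have different
dimensions, so $\bar p$ is the only $\kk_p$-invariant $r$-plane. As
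$h\bar p$ is $\kk_{gp}$-invariant, the claim follows.

Let $H$ consist of all $h\in\Gamma$ covered by an element of $G$. It is a
closed subgroup because $G$ is compact. If $g$ covers $h$, then
$d(p,gq)\ge d(\bar p,h\bar q)$, which gives the inequality of diameters.
If $H$ were transitive on $Y$, every $G$-orbit would meet a given fibre of
$X\to Y$. The connected space $X$ would then be a union of at most two
closed orbits, hence a single orbit.
\end{proof}

\subsection{Transitive groups on spheres}

We use the classification of Montgomery and Samelson \cite{MS} and Borel
\cite{Borel49,Borel50} in the following linear form; see
\cite[Theorem~6.1]{Kramer} or \cite[7.13]{Besse}.

\begin{citedtheorem}\label{thm:MSB}
For $n>16$, a closed connected subgroup of $SO(n)$ that is transitive on
$S^{n-1}$ is conjugate in $O(n)$ to one of the standard subgroups
\[
 SO(n),\quad SU(\tfrac n2),\quad U(\tfrac n2),\quad Sp(\tfrac n4),\quad
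 Sp(\tfrac n4)U(1),\quad Sp(\tfrac n4)Sp(1).
\]
\end{citedtheorem}

\section{Metric and measure estimates}\label{sec:estimates}

For $A\in\Hom_\F(P,P^\perp)$, let $\widehat A\in\kk$ be equal to $A$ on $P$
and to $-A^*$ on $P^\perp$. As in any symmetric space, the geodesic with
initial velocity $A$ is $t\mapsto\exp(t\widehat A)P$, in $Y$ as well as in
$X$. The singular value decomposition gives an orthonormal basis $e_j$ of
$P$, orthonormal vectors $u_j\in P^\perp$ and real numbers $\theta_j$ with
$Ae_j=\theta_ju_j$ for $1\le j\le r$. Then
\begin{equation}\label{eq:geodesic}
 \exp(\widehat A)e_j=\cos\theta_j\,e_j+\sin\theta_j\,u_j,\qquad
 |A|^2=\theta_1^2+\dots+\theta_r^2 .
\end{equation}

\begin{lemma}\label{lem:metric}
We have $\diam X\le\pi\sqrt r$. Moreover, if $P,Q\in Y$ and $x\in S(P)$,
then
\begin{equation}\label{eq:angle}
 d(P,Q)\ge d_S(x,S(Q)).
\end{equation}
\end{lemma}

\begin{proof}
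Any two points of $X$ are joined by a geodesic. By \eqref{eq:geodesic},
its endpoint is unchanged when each $\theta_j$ is reduced modulo $2\pi$ to
$[-\pi,\pi]$. After this reduction its length is at most $\pi\sqrt r$.

For \eqref{eq:angle}, write $Q=\exp(\widehat A)P$ with $|A|=d(P,Q)$. The
curve $\exp(t\widehat A)x$, $0\le t\le1$, runs in $S$ from $x$ to a point
of $S(Q)$, with constant speed $|Ax|\le|A|$.
\end{proof}

Let $\sigma$ be the rotation-invariant probability measure on $S$. L\'evy's
inequality \cite[Theorem~2.3]{Ledoux} says that, for $n\ge3$, $t>0$ and a
closed set $E\subset S$ with $\sigma(E)\ge1/2$,
\begin{equation}\label{eq:levy}
 \sigma\{x\in S: d_S(x,E)>t\}\le e^{-(n-2)t^2/2}.
\end{equation}

\begin{lemma}\label{lem:avoid}
Let $0<\eta<1$ and $N\ge C(\eta)r$, where
$C(\eta)=3+8\eta^{-2}\log(1+4/\eta)$. If $Z_1,Z_2\subset S$ are nonempty
and $d_S(Z_1,Z_2)\ge6\eta$, then there are an $r$-plane $P$ and an index
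$i\in\{1,2\}$ such that $d_S(S(P),Z_i)\ge\eta$.
\end{lemma}

\begin{proof}
By the triangle inequality, the two closed sets
$E_i=\{x\in S:d_S(x,Z_i)\ge3\eta\}$ cover $S$. Choose $i$ with
$\sigma(E_i)\ge1/2$.

Fix an $r$-plane $P_0$ and a maximal family $x_1,\dots,x_k\in S(P_0)$ with
mutual Euclidean distances at least $\eta/2$. The open balls of radius
$\eta/4$ about these points in $P_0$ are disjoint and lie in the ball of
radius $1+\eta/4$. Since $\dim_\R P_0\le4r$, comparing volumes gives
$k\le(1+4/\eta)^{4r}$. By maximality, each point of $S(P_0)$ is within
Euclidean distance $\eta/2$, hence within angular distance $\eta$, of some
$x_j$.

Choose $u\in K$ at random according to Haar measure. Each $ux_j$ has
distribution $\sigma$. By \eqref{eq:levy}, the probability that
$d_S(ux_j,E_i)>\eta$ for some $j$ is at most
\[
 (1+4/\eta)^{4r}\,e^{-(N-2)\eta^2/2}<1 .
\]
So for some $u$, all the points $ux_j$ are within $\eta$ of $E_i$. Put
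$P=uP_0$. Every point of $S(P)$ is within $2\eta$ of $E_i$, and is
therefore at distance at least $\eta$ from $Z_i$.
\end{proof}

\section{The case of groups not transitive on the sphere}
\label{sec:nontransitive}

\begin{proposition}\label{prop:nontransitive}
Let $\eta=\eps_S/6$ and $N\ge C(\eta)r$. If a closed subgroup
$H\subset\Gamma$ is not transitive on $S$, then $\diam(Y/H)\ge\eta$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:sphere} and compactness, two $H$-orbits in $S$ are at
distance at least $6\eta$. By Lemma~\ref{lem:avoid}, one of them, say
$Hx$, is at distance at least $\eta$ from $S(P)$ for some $r$-plane $P$.
Let $Q$ be any $r$-plane containing $x$. For every $h\in H$ we have
$hx\in S(hQ)$, so \eqref{eq:angle} gives
\[
 d(hQ,P)\ge d_S(hx,S(P))\ge\eta .\qedhere
\]
\end{proof}

\section{The case of groups transitive on the sphere}\label{sec:transitive}

\begin{proposition}\label{prop:transitive}
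Let $N>\max\{16,4r\}$. If a closed subgroup $H\subset\Gamma$ is transitive
on $S$ but not on $Y$, then $\diam(Y/H)\ge\pi/4$.
\end{proposition}

\begin{proof}
A subgroup of $\Gamma$ that is transitive on $S$ is transitive on lines,
so $r\ge2$.

\medskip\noindent\emph{Step 1. A larger algebra of scalars.}
Since $S$ is connected, the identity component $H^0$ is also transitive on
$S$. By Theorem~\ref{thm:MSB}, it has exactly one simple factor $L$ of
dimension greater than three, and $L$ is conjugate to $SO(n)$, $SU(n/2)$
or $Sp(n/4)$. By uniqueness, $L$ is normal in $H$. Hence $H$ normalizes
the commutant $D$ of $L$ in $\End_\R(V)$.

In the three standard models, $D$ is the algebra of real, complex or
quaternionic scalars, respectively, and transposition is its usual
conjugation. The group $L$ is transitive on the $D$-subspaces of dimension
$r$. The scalar product $\ip ab=\frac1n\tr_\R(a^Tb)$ on $D$ is invariant
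under conjugation by $H$, and $\ip{ax}{bx}=\ip ab$ for all $x\in S$.

As $L\subset\Gamma$, conjugation defines a homomorphism
$L\to\operatorname{Aut}_\R(\F)$. The target has dimension at most three,
so this homomorphism is trivial. Thus $\F\subset D$. Equality would make
$L$ transitive on $Y$. Therefore the orthogonal complement $D'$ of $\F$ in
$D$ is nonzero. It is normalized by $H$, because $D$ and $\F$ are.

\medskip\noindent\emph{Step 2. Two distant planes.}
Since $\dim_DV\ge N/4>r$, there are $e_1,\dots,e_r\in S$ such that the
spaces $De_i$ are mutually orthogonal. Let $P=\F e_1+\dots+\F e_r$. For
$a\in D'$ and $\lambda,\mu\in\F$,
\[
 \ip{a\lambda e_i}{\mu e_j}=\delta_{ij}\ip{a\lambda}{\mu}
 =\delta_{ij}\ip{a}{\mu\lambda^T}=0 .
\]
Thus $aP\perp P$ for every $a\in D'$. Now fix $J\in D'$ of norm one, which
is an orthogonal map with $J^{-1}=-J$, and fix $x\in S$. As $r\ge2$, some
$r$-plane $Q$ contains both $x$ and $Jx$.

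Let $h\in H$ and $W=hP$. Since $h^{-1}Jh\in D'$, we have $JW\perp W$.
Writing $\pr$ for orthogonal projection, we obtain
\[
 |\pr_Wx|^2+|\pr_WJx|^2=|\pr_Wx|^2+|\pr_{JW}x|^2\le1 .
\]
Hence one of the vectors $y\in\{x,Jx\}\subset S(Q)$ has
$|\pr_Wy|\le1/\sqrt2$. By \eqref{eq:angle},
\[
 d(Q,hP)\ge d_S(y,S(W))=\arccos|\pr_Wy|\ge\pi/4 .\qedhere
\]
\end{proof}

\section{Proof of the main results and an example}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Take $C=\max\{17,C(\eps_S/6)\}$, and let $H$ be the group given by
Lemma~\ref{lem:lift}. One of Propositions~\ref{prop:nontransitive}
and~\ref{prop:transitive} applies to $H$, so
\[
 \diam(X/G)\ge\diam(Y/H)\ge\min\{\eps_S/6,\ \pi/4\}=\eps_S/6 .
\]
The bound for $\Delta(X,G)$ follows from $\diam X\le\pi\sqrt r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ is closed and nontransitive. By
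Proposition~\ref{prop:list}, $M$ is homothetic either to some $X_{\F,r,N}$
with $N\ge Cr$, or to one of finitely many spaces $M_1,\dots,M_m$
determined by $r$. Theorem~\ref{thm:tail} applies in the first case and
Theorem~\ref{thm:fixed} in the second. We can therefore take
\[
 \eps_r=\min\left\{\frac{\eps_S}{6\pi\sqrt r},\
 \frac{\eps_{M_1}}{\diam M_1},\ \dots,\
 \frac{\eps_{M_m}}{\diam M_m}\right\}.\qedhere
\]
\end{proof}

\begin{example}\label{ex:sharp}
The order $r^{-1/2}$ in Theorem~\ref{thm:tail} cannot be improved. Let
$r\ge2$ and $N>2r$, and let $G\subset K$ be the stabilizer of a vector
$e\in S$. The points of $X$ whose plane contains $e$ form a single
$G$-orbit, which is not all of $X$. For any $p\in X$ we can write
$e=\cos\theta\,e_1+\sin\theta\,u_1$, with $e_1\in S(\bar p)$,
$u_1\in S(\bar p^\perp)$ and $0\le\theta\le\pi/2$. By \eqref{eq:geodesic},
$p$ is within distance $\theta$ of that orbit, so $0<\diam(X/G)\le\pi$.
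On the other hand, a geodesic joining two orthogonal planes has
$\cos\theta_j=0$ for all $j$, so $\diam X\ge\frac\pi2\sqrt r$. Thus
\[
 0<\Delta(X,G)\le\frac2{\sqrt r}.
\]
\end{example}

\end{document}
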